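\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Horocycle integrals from one geodesic integral]{Asymptotics of horocycle ergodic integrals from one integral along the geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ravotti's theorem (J. \'Ec. polytech. Math., 2023) on the horocycle averages of Casimir eigenfunctions, including its explicit constants and H\"older exponents. For a positive eigenvalue, a variant of a formula of Burger (Duke Math. J., 1990) expresses the ergodic integral as an integral along two geodesic rays. Completing the rays to full geodesics changes it by a coboundary, and the asymptotic expansion then follows by translating the variable of integration. The same identity settles the remaining eigenvalues. We use neither the minimality nor the unique ergodicity of the horocycle flow.
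\end{abstract}

\maketitle

\section{Introduction}

On a compact quotient $M$ of $\PSL(2,\R)$, every orbit of the horocycle flow $\{h_t\}_{t\in\R}$ is dense \cite{Hed} and equidistributed \cite{Fur}. The speed of equidistribution is governed by the spectrum of the Casimir operator. Burger \cite{Bur} obtained a polynomial rate, and Flaminio and Forni \cite{FlaFo} an asymptotic expansion in terms of invariant distributions, whose H\"older regularity was determined by Cosentino \cite{Cos}. Bufetov and Forni \cite{BuFo} described the terms of the expansion as self-similar cocycles and deduced limit theorems.

The simplest route to the expansion that we know of is due to Ravotti \cite{Rav1}. His main theorem describes the averages of a Casimir eigenfunction $f$ with explicit bounds and H\"older continuous coefficients; see \cite{Rav2} for a recent application. Following Ratner \cite{Rat} and Burger, he shows that the average of $f$ on an expanding horocycle arc satisfies an inhomogeneous second order ODE. He solves the initial value problem for each range of the eigenvalue $\mu$, and rearranges each solution into main terms and a remainder. Two further computations give bounds that are uniform near $\mu=1/4$. For $\mu\leq 0$, the argument also calls on unique ergodicity and on the Gottschalk--Hedlund Theorem, hence on minimality.

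In this paper we prove the same theorem without solving that initial value problem. We let the geodesic flow $\{\phi_t\}_{t\in\R}$ shrink the arc to a point, where there are no initial data to keep track of. For $\mu>0$, this gives
\begin{equation}\label{eq:intro}
\int_0^T f(h_sx)\diff s=\int_0^\infty K(\xi)\,\big[Vf(\phi_\xi x)-Vf(\phi_\xi h_Tx)\big]\diff\xi ,
\end{equation}
where $V$ is the derivative along unstable horocycles and $K$ is an elementary function. The integral of the same expression over $(-\infty,0)$ is visibly a bounded coboundary. In the integral over all of $\R$, replacing the arc by an arc of length one only translates $K$ by $\log T$. Thus the asymptotic expansion is the addition formula for $K$, and the cases $\mu>1/4$, $\mu=1/4$ and $0<\mu<1/4$ differ only in how that formula is written. Both uniform bounds come from one direct estimate of \eqref{eq:intro}. For $\mu<0$, a two-sided version of \eqref{eq:intro} displays the solution of the cohomological equation. For $\mu=0$, ergodicity of the geodesic flow identifies the one boundary term that survives.

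The underlying identity, Proposition \ref{prop:key}, is the Ratner--Burger equation in adjoint form. Formula \eqref{eq:intro} and its two-sided version are variants of Burger's formula \cite[Lemma 1]{Bur}, which Str\"ombergsson \cite{Str} and Edwards \cite{Edw} developed to prove effective equidistribution, and we claim no novelty for them. Our coefficients turn out to be the same functions as in \cite{Rav1}, and the estimate in \S\ref{sec:holder} follows the idea of \cite[\S4.4]{Rav1}. Our contribution is the shorter passage from Burger's identity to the full theorem. No result of these papers is used in the proof.

\subsection{Organisation of the paper}
Section \ref{sec:statement} fixes the notation and states the theorem. Section \ref{sec:reduction} proves the basic identity. We apply it to $\mu>0$ in Section \ref{sec:positive} and to $\mu\leq0$ in Section \ref{sec:discrete}.

\section{Statement of the main result}\label{sec:statement}

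\subsection{Preliminaries and notation}
Let $M=\Gamma\backslash\PSL(2,\R)$, where $\Gamma$ is a cocompact lattice, and let $\vol$ be the invariant probability measure on $M$. We regard
\[
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
as vector fields on $M$. The horocycle flow $h_s(x)=x\exp(sU)$ and the geodesic flow $\phi_\xi(x)=x\exp(\xi X)$ satisfy
\begin{equation}\label{eq:comm}
\phi_\xi\circ h_s=h_{se^{-\xi}}\circ\phi_\xi .
\end{equation}
We give $M$ the Riemannian metric in which $U,X,V$ are orthonormal. The differential of $\phi_\xi$ multiplies these fields by $e^{-\xi},1,e^{\xi}$, so $\phi_\xi$ is $e^{|\xi|}$-Lipschitz. The norm $\|f\|_{\mathscr C^2}$ is the largest of the uniform norms of $f$, $Wf$ and $WW'f$, for $W,W'\in\{U,X,V\}$; any larger norm, such as their sum, will also do.

The Casimir operator is $\square=-X^2+X-UV$. We write its eigenvalues as $\mu=(1-\nu^2)/4$, with $\nu\in\R_{\geq0}\cup i\R_{>0}$, and we set
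\[
A_f(x,T)=\frac1T\int_0^Tf(h_sx)\diff s,\qquad x_T=\phi_{\log T}(x).
\]
Two classical facts will be quoted, both in Section \ref{sec:discrete} only.
\begin{itemize}
\item[(a)] The geodesic flow is ergodic for $\vol$ (see \cite[Chapter III]{BeMa}). Hence, by the mean ergodic theorem, $\frac1L\int_{-L}^0g\circ\phi_\xi\diff\xi\to\vol(g)$ in $L^2(M)$ as $L\to\infty$, for all $g\in L^2(M)$.
\item[(b)] Every negative eigenvalue of $\square$ on $M$ equals $n-n^2$ for an integer $n\geq2$ \cite{Bar}. This serves only to replace $2/|\mu|$ by an absolute constant.
\end{itemize}

\subsection{The main result}

\begin{theorem}[{Ravotti \cite[Theorem 1]{Rav1}}]\label{thm:main}
Let $f\in\mathscr C^2(M)$ satisfy $\square f=\mu f$, with $\mu\in\R$, and put $N=\|f\|_{\mathscr C^2}$. When $\mu>0$, there are functions $\cD^+_\mu f$ and $\cD^-_\mu f$ on $M$ with the properties in \textup{(i)--(iii)}. All formulas hold for every $x\in M$ and $T\geq1$.
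\begin{itemize}
\item[(i)] If $\mu>1/4$ and $\tau=\Im\nu$, then
\[
A_f(x,T)=T^{-\frac12}\cos\Big(\frac\tau2\log T\Big)\cD^+_\mu f(x_T)+T^{-\frac12}\sin\Big(\frac\tau2\log T\Big)\cD^-_\mu f(x_T)+\cR_\mu f(x,T),
\]
where $\cD^\pm_\mu f$ are $\frac12$-H\"older, and
\[
\|\cD^\pm_\mu f\|_\infty\leq\Big(\frac{11}\tau+1\Big)N,\qquad
|\cR_\mu f(x,T)|\leq\frac{16N}{\tau T},\qquad
|A_f(x,T)|\leq\frac{15(\log T+1)}{\sqrt T}N.
\]
\item[(ii)] If $\mu=1/4$, then
\[
A_f(x,T)=T^{-\frac12}\,\cD^+_\mu f(x_T)+T^{-\frac12}\log T\;\cD^-_\mu f(x_T)+\cR_\mu f(x,T),
\]
where $\cD^+_\mu f$ is $(\frac12-\varepsilon)$-H\"older for every $\varepsilon\in(0,\frac12)$, $\cD^-_\mu f$ is $\frac12$-H\"older, and
\[
\|\cD^\pm_\mu f\|_\infty\leq9N,\qquad |\cR_\mu f(x,T)|\leq\frac{8(\log T+2)}{T}N.
\]
\item[(iii)] If $0<\mu<1/4$, then
\[
A_f(x,T)=T^{-\frac{1+\nu}2}\,\cD^+_\mu f(x_T)+T^{-\frac{1-\nu}2}\,\cD^-_\mu f(x_T)+\cR_\mu f(x,T),
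\]
where $\cD^\pm_\mu f$ is $\frac{1\mp\nu}2$-H\"older, and
\begin{gather*}
\|\cD^\pm_\mu f\|_\infty\leq\frac{6N}{\nu(1-\nu)},\qquad
|\cR_\mu f(x,T)|\leq\frac{8N}{\nu(1-\nu^2)T},\\
|A_f(x,T)|\leq\frac{15(\log T+1)}{(1-\nu)^2}\,T^{-\frac{1-\nu}2}N.
\end{gather*}
\item[(iv)] If $\mu=0$, then
\[
\bigg|A_f(x,T)-\vol(f)-\frac1T\int_0^{\log T}\big[Vf(\phi_\xi h_Tx)-Vf(\phi_\xi x)\big]\diff\xi\bigg|\leq\frac{3N}T .
\]
\item[(v)] If $\mu<0$, then $|A_f(x,T)|\leq5N/T$, and $f=Uu$ for a continuous function $u$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof gives slightly more. For $\mu>0$, the remainder $T\,\cR_\mu f(x,T)$ is exactly $w(h_Tx)-w(x)$, for an explicit H\"older function $w$. Its bound needs neither the logarithm in \textup{(ii)} nor the factor $1/\nu$ in \textup{(iii)}. The constants $16$, $15$ and $5$ can be lowered to $8$, $6$ and $2/|\mu|\leq1$.
\end{remark}

\section{Reduction to an integral along geodesics}\label{sec:reduction}

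Let $f$ be as in Theorem \ref{thm:main}. For $x\in M$, $T>0$ and $\xi\in\R$, define
\[
G(x,T,\xi)=Vf(\phi_\xi x)-Vf(\phi_\xi h_Tx).
\]
By \eqref{eq:comm}, the two points on the right are the ends of a horocycle arc of length $Te^{-\xi}$. Since $|Vf|$ and $|UVf|$ are at most $N$, and since $\phi_{\log T}h_Tx=h_1x_T$, we have
\begin{equation}\label{eq:G}
|G(x,T,\xi)|\leq N\min\{2,Te^{-\xi}\},\qquad G(x,T,\xi+\log T)=G(x_T,1,\xi).
\end{equation}
We call \emph{kernel} any solution $k\colon\R\to\R$ of
\[
k''-k'+\mu k=0 .
\]
The characteristic roots of this equation are $(1\pm\nu)/2$.

\begin{proposition}\label{prop:key}
Fix $x\in M$, $T>0$ and a kernel $k$. The function
\[
P(\xi)=e^{-\xi}\int_0^T\big(k'(\xi)f-k(\xi)Xf\big)(\phi_\xi h_sx)\diff s
\]
satisfies $P'(\xi)=-k(\xi)G(x,T,\xi)$. In particular, if $k$ and $k'$ are $o(e^\xi)$ as $\xi\to+\infty$, then
\begin{equation}\label{eq:key}
\int_0^T\big(k'(0)f-k(0)Xf\big)(h_sx)\diff s=\int_0^\infty k(\xi)\,G(x,T,\xi)\diff\xi .
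\end{equation}
\end{proposition}

\begin{proof}
We have $k''-k'=-\mu k$ and $-\mu f+Xf-X^2f=UVf$. Therefore
\[
\partial_\xi\Big[e^{-\xi}(k'f-kXf)\circ\phi_\xi\Big]
=e^{-\xi}\big((k''-k')f+kXf-kX^2f\big)\circ\phi_\xi
=k\,e^{-\xi}\,(UVf)\circ\phi_\xi .
\]
By \eqref{eq:comm}, $e^{-\xi}(UVf)(\phi_\xi h_sx)=\partial_s[Vf(\phi_\xi h_sx)]$, and integration over $s\in[0,T]$ gives $P'=-kG$. Under the growth assumption $P(+\infty)=0$, because $f$ and $Xf$ are bounded. So $P(0)=\int_0^\infty kG$, which is \eqref{eq:key}.
\end{proof}

\section{Positive Casimir parameters}\label{sec:positive}

Let $\mu>0$. Both characteristic roots have real part in $(0,1)$. Hence there is $\delta>0$ such that every kernel, together with its derivative, is $O(e^{\delta\xi})$ at $-\infty$ and $O(e^{(1-\delta)\xi})$ at $+\infty$. So \eqref{eq:key} holds for all kernels and, by \eqref{eq:G}, all the integrals below converge absolutely. The kernel with $K(0)=0$ and $K'(0)=1$ is
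\[
K(\xi)=e^{\xi/2}\int_0^\xi\cosh(\nu\eta/2)\diff\eta ,
\]
and for $k=K$ formula \eqref{eq:key} is \eqref{eq:intro}.

\subsection{The expansion}
For a kernel $k$, set
\[
D_k(x)=\int_\R k(\xi)\,G(x,1,\xi)\diff\xi,\qquad
w_k(x)=\int_{-\infty}^0k(\xi)\,Vf(\phi_\xi x)\diff\xi,\qquad
m(k)=\int_{-\infty}^0|k(\xi)|\diff\xi ,
\]
so that $\|w_k\|_\infty\leq m(k)N$. We add the integral of $kG$ over $(-\infty,0)$ to both sides of \eqref{eq:key}, and then translate $\xi$ by $\log T$, using \eqref{eq:G}. This gives
\begin{equation}\label{eq:full}
\int_0^T\big(k'(0)f-k(0)Xf\big)(h_sx)\diff s+w_k(x)-w_k(h_Tx)=\int_\R k(\xi+\log T)\,G(x_T,1,\xi)\diff\xi .
\end{equation}
The addition formulas for the sine and the exponential give
\[
T^{-1}K(\xi+\log T)=c_+(T)\,k_+(\xi)+c_-(T)\,k_-(\xi),
\]
where the kernels $k_\pm$ and the factors $c_\pm$ are as follows (recall that $\tau=\Im\nu$).
\[
\renewcommand{\arraystretch}{1.6}
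\begin{array}{c|c|c|c}
 & \mu>1/4 & \mu=1/4 & 0<\mu<1/4\\ \hline
K(\xi) & \frac2\tau e^{\xi/2}\sin\frac{\tau\xi}2 & \xi e^{\xi/2} & \frac1\nu\big(e^{(1+\nu)\xi/2}-e^{(1-\nu)\xi/2}\big)\\ \hline
k_+(\xi) & \frac2\tau e^{\xi/2}\sin\frac{\tau\xi}2 & \xi e^{\xi/2} & -\frac1\nu e^{(1-\nu)\xi/2}\\
k_-(\xi) & \frac2\tau e^{\xi/2}\cos\frac{\tau\xi}2 & e^{\xi/2} & \frac1\nu e^{(1+\nu)\xi/2}\\ \hline
c_+(T) & T^{-1/2}\cos\frac{\tau\log T}2 & T^{-1/2} & T^{-(1+\nu)/2}\\
c_-(T) & T^{-1/2}\sin\frac{\tau\log T}2 & T^{-1/2}\log T & T^{-(1-\nu)/2}
\end{array}
\]
Thus \eqref{eq:full} with $k=K$, divided by $T$, reads
\[
A_f(x,T)=c_+(T)\,D_{k_+}(x_T)+c_-(T)\,D_{k_-}(x_T)+\frac{w_K(h_Tx)-w_K(x)}T .
\]
These are the expansions in (i)--(iii), with $\cD^\pm_\mu f:=D_{k_\pm}$ and with $\cR_\mu f(x,T)$ the last term.

\subsection{The constants}
With $T=1$, formula \eqref{eq:full} becomes
\begin{equation}\label{eq:D}
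D_k=\int_0^1\big(k'(0)f-k(0)Xf\big)\circ h_s\diff s+w_k-w_k\circ h_1 .
\end{equation}
Consequently,
\[
\|D_k\|_\infty\leq\big(|k'(0)|+|k(0)|+2m(k)\big)N,\qquad|\cR_\mu f(x,T)|\leq 2m(K)N/T,
\]
and it remains to insert the kernels from the table.
\begin{itemize}
\item If $\mu>1/4$, then $m(k_\pm)\leq4/\tau$. The factor in brackets is at most $1+8/\tau$ for $k_+$ and $(1+2+8)/\tau$ for $k_-$, and $2m(K)\leq8/\tau$.
\item If $\mu=1/4$, then $m(k_+)=4$ and $m(k_-)=2$. The factor is $9$ for $k_+$ and $11/2$ for $k_-$, and $2m(K)=8$.
\item If $0<\mu<1/4$, the factor for $k_\pm$ is $\frac1\nu\big(\frac{1\mp\nu}2+1+\frac4{1\mp\nu}\big)\leq\frac6{\nu(1-\nu)}$. Since $K<0$ on $(-\infty,0)$, we have $2m(K)=\frac2\nu\big(\frac2{1-\nu}-\frac2{1+\nu}\big)=\frac8{1-\nu^2}$.
\end{itemize}

For the bounds on $A_f$ itself, put $t=\log T$ and $\sigma=(1+\Re\nu)/2\in[\frac12,1)$. The definition of $K$ shows that $|K(\xi)|\leq\xi e^{\sigma\xi}$ for $\xi\geq0$. By \eqref{eq:intro} and \eqref{eq:G},
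\begin{align*}
|A_f(x,T)|&\leq\frac{2N}T\int_0^t\xi e^{\sigma\xi}\diff\xi+N\int_t^\infty\xi e^{(\sigma-1)\xi}\diff\xi\\
&\leq NT^{\sigma-1}\Big(4t+\frac t{1-\sigma}+\frac1{(1-\sigma)^2}\Big)
\leq\frac{6(t+1)}{(1-\Re\nu)^2}\,T^{-\frac{1-\Re\nu}2}N ,
\end{align*}
which covers both (i) and (iii).

\subsection{The H\"older regularity}\label{sec:holder}
The integral in \eqref{eq:D} is of class $\mathscr C^1$ and $h_1$ is smooth, so it suffices to consider $w_k$. Suppose that $k(\xi)=O(e^{\alpha\xi})$ on $(-\infty,0]$, with $0<\alpha<1$. The function $Vf$ is bounded and Lipschitz, and $\phi_\xi$ is $e^{-\xi}$-Lipschitz for $\xi\leq0$. Hence there is $C>0$ such that, for any two points $x,y$ at distance $r>0$,
\[
|w_k(x)-w_k(y)|\leq C\int_\R e^{\alpha\xi}\min\{1,re^{-\xi}\}\diff\xi=\frac{C\,r^\alpha}{\alpha(1-\alpha)} .
\]
By the table, we may take $\alpha=(1\mp\Re\nu)/2$ for $k_\pm$, except for $k_+(\xi)=\xi e^{\xi/2}$ at $\mu=1/4$, where any $\alpha\in(0,\frac12)$ is allowed. This completes the proof of (i)--(iii).

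\section{The discrete series}\label{sec:discrete}

Let $\mu\leq0$, so that $\nu\geq1$. The kernel $e^{(1-\nu)\xi/2}$ satisfies the growth assumption of Proposition \ref{prop:key}, and so
\[
\int_0^T\Big(\frac{1-\nu}2f-Xf\Big)(h_sx)\diff s=\int_0^\infty e^{\frac{1-\nu}2\xi}\,G(x,T,\xi)\diff\xi .
\]
For the kernel $e^{(1+\nu)\xi/2}$, we integrate towards $-\infty$ instead. In this case
\[
P(\xi)=e^{\frac{\nu-1}2\xi}\int_0^T\Big(\frac{1+\nu}2f-Xf\Big)(\phi_\xi h_sx)\diff s .
\]
Since $|P'(\xi)|\leq2Ne^{(1+\nu)\xi/2}$, the limit $P(-\infty)$ exists, uniformly in $x$, and
\[
\int_0^T\Big(\frac{1+\nu}2f-Xf\Big)(h_sx)\diff s=P(-\infty)-\int_{-\infty}^0e^{\frac{1+\nu}2\xi}\,G(x,T,\xi)\diff\xi .
\]
Subtracting the first identity from this one, we obtain
\begin{equation}\label{eq:discrete}
\nu\int_0^Tf(h_sx)\diff s=P(-\infty)-\int_\R e^{(\xi-\nu|\xi|)/2}\,G(x,T,\xi)\diff\xi .
\end{equation}

\subsection{The case $\mu<0$}
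Here $\nu>1$, so $P(-\infty)=0$ and the weight in \eqref{eq:discrete} is integrable. The function
\[
u=\frac1\nu\int_\R e^{(\xi-\nu|\xi|)/2}\,Vf\circ\phi_\xi\diff\xi
\]
is therefore continuous, and \eqref{eq:discrete} says that $\int_0^Tf(h_sx)\diff s=u(h_Tx)-u(x)$ for all $x\in M$ and $T>0$. This means that $f=Uu$. Moreover,
\[
\|u\|_\infty\leq\frac N\nu\Big(\frac2{\nu+1}+\frac2{\nu-1}\Big)=\frac N{|\mu|},
\]
so $|A_f(x,T)|\leq2N/(|\mu|T)\leq N/T$ by fact (b). This proves (v).

\subsection{The case $\mu=0$}
Now $\nu=1$. Put $g=f-Xf$, so that $\vol(g)=\vol(f)$. As functions of $x$, for fixed $T$,
\[
\frac1L\int_{-L}^0P(\xi)\diff\xi=\int_0^T\Big(\frac1L\int_{-L}^0g\circ\phi_\xi\diff\xi\Big)\circ h_s\diff s .
\]
As $L\to\infty$, the left-hand side converges uniformly to the continuous function $P(-\infty)$. The right-hand side converges to $T\vol(f)$ in $L^2(M)$, by fact (a) and because $h_s$ preserves $\vol$. Hence $P(-\infty)=T\vol(f)$ at every $x$, and \eqref{eq:discrete} becomes
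\[
A_f(x,T)=\vol(f)-\frac1T\int_\R\min\{1,e^\xi\}\,G(x,T,\xi)\diff\xi .
\]
The interval $[0,\log T]$ contributes the integral term in (iv). By \eqref{eq:G}, the rest of the line contributes at most
\[
\frac NT\Big(2\int_{-\infty}^0e^\xi\diff\xi+T\int_{\log T}^\infty e^{-\xi}\diff\xi\Big)=\frac{3N}T .
\]
This proves (iv), and with it Theorem \ref{thm:main}. \qed

\end{document}
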